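# Universal saddlepoint error bounds and sharp tail inequalities for Gaussian quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every tail probability of a quadratic form in normal variables, or of a ratio of such forms with positive denominator, lies between 0.285 and 2.125 times its Lugannani–Rice approximation. This holds in every dimension, for all matrices and means, and at every interior point of the support. The relative error is also at most an absolute constant divided by an effective number of degrees of freedom. In addition, we find the exact maximum and minimum of the tail probability of a quadratic form given its Chernoff exponent: they are the two tails of $\chi^2_1$. The proofs rest on a superharmonic function attached to the path of steepest descent.

## 1. Introduction

Let $X$ have cumulant generating function $K$. For a threshold $x$, let $s$ solve $K'(s)=x$, and put
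$$w=\operatorname{sgn}(s)\sqrt{2\{sx-K(s)\}},\qquad u=s\sqrt{K''(s)}.$$
Thus $e^{-w^2/2}$ is the Chernoff bound. The Lugannani–Rice approximation [11] to $P=\Pr(X>x)$ is
$$\widehat P=1-\Phi(w)+\phi(w)\Big(\frac1u-\frac1w\Big),$$
where $\Phi$ and $\phi$ are the standard normal distribution function and density. At $s=0$, such expressions are defined by continuity.

For Gaussian quadratic forms, $\widehat P$ is observed to be accurate even in low dimension and far into the tails [9]. We ask whether this is guaranteed, or whether some choice of eigenvalues, noncentralities and threshold makes it arbitrarily wrong.

### Previous results

Butler and Paolella [4] studied $R=\epsilon'\mathbf A\epsilon/\epsilon'\mathbf B\epsilon$ with $\epsilon$ normal, extending work of Jensen [8, §9.4]. For fixed matrices and a fixed mean, they showed that $P/\widehat P$ has a finite limit at the edge of the support, and they computed it. This bounds the relative error for each ratio separately, by an unspecified constant depending on that ratio. Chen and Lumley [5] showed that the saddlepoint approximation has the correct exponential tail rate for a fixed weighted sum of chi-squares. See [1] for a recent survey.

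For sums of independent variables, Jensen [8] gives uniform expansions with constants depending on the summands. Anade et al. [2] bound the error of a related approximation by exponential tilting. Niu, Ray Choudhury and Katsevich [12] prove that the relative error vanishes when the threshold for an average tends to the mean.

As for tail inequalities, Zhang and Zhou [16] give bounds for weighted chi-squares that match up to constants in the exponent. Székely and Bakirov [15] minimized $\Pr(X\le x)$ over nonnegative central forms of mean one. For indefinite central forms, He, Luo, Nie and Zhang [7] proved $\Pr(X\ge EX)>3/100$. Harremoës [6] showed that, within the gamma family, the signed root $w(X)$ increases stochastically with the shape parameter.

To my knowledge, no bound on $P/\widehat P$ that is uniform over quadratic forms was known, nor were the extreme values of $P$ given $w$.

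### The class of distributions

For $\alpha>0$, write $X\in\mathcal K_\alpha$ if
$$K(z)=mz+\frac{z^2}{2}\int_\Lambda\frac{\mu(d\lambda)}{1-\lambda z},\qquad \mu(d\lambda)\ge 2\alpha|\lambda|\,d\lambda\ \text{ on }\Lambda. \tag{1}$$
Here $\Lambda=[\lambda_-,\lambda_+]$ is a compact interval containing $0$, possibly $\{0\}$, and $\mu$ is a finite nonzero measure on it. These are infinitely divisible laws with completely monotone Lévy densities; compare [3, 10].

The real domain of $K$ is $J=(a_-,a_+)$, where $a_\pm=1/\lambda_\pm$, read as $\pm\infty$ if $\lambda_\pm=0$. We always take $x\in K'(J)$, which is the interior of the support. The class is closed under nonconstant affine maps and independent sums. A sum of $n$ independent members lies in $\mathcal K_{n\alpha}$.

**Gamma laws.** Let $Y_\alpha$ be gamma with shape $\alpha$ and scale one. It lies in $\mathcal K_\alpha$ because
$$-\log(1-cz)-cz=\int_0^c\frac{\lambda z^2}{1-\lambda z}\,d\lambda. \tag{2}$$
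By (2), every member of $\mathcal K_\alpha$ is normal or has an independent summand $cY_\alpha$ with $c\neq0$. In particular, its law is continuous.

**Quadratic forms.** Every nonconstant polynomial of degree at most two in jointly normal variables lies in $\mathcal K_{1/2}$. Indeed, it is a constant plus a sum of independent terms $aZ^2+bZ$, with $Z$ standard normal. Each term has cumulant generating function
$$-\tfrac12\log(1-2az)+\frac{b^2z^2}{2(1-2az)}.$$
Convergent infinite series of centered terms are included, such as the Cramér–von Mises and Anderson–Darling limits. The form lies in $\mathcal K_{k/2}$ if its largest positive and most negative coefficients $a$, where they exist, each occur at least $k$ times.

**Likelihood ratio statistics.** For minus the logarithm of a $\mathrm{Beta}(a,b)$ variable, the Weierstrass product and (2) show that $\mu$ has density
$$2\lambda\sum_{k\ge0}\mathbf 1\{(a+b+k)^{-1}<\lambda\le(a+k)^{-1}\}.$$
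This law is in $\mathcal K_1$ when $b\ge1$. Hence so is the null law of the logarithm of Wilks' statistic with at least two hypothesis degrees of freedom.

### New results

Given $w$, let $v>-1$ have the sign of $w$ and solve $\alpha\{v-\log(1+v)\}=w^2/2$. Put
$$T_\alpha(w)=\Pr\{Y_\alpha>\alpha(1+v)\}.$$
This is the tail of $Y_\alpha$ at the threshold whose signed root is $w$. At that threshold, $Y_\alpha$ has saddlepoint $v/(1+v)$ and $u=\sqrt\alpha\,v$.

**Theorem 1 (sharp tail inequality).** *For $\alpha>0$, $X\in\mathcal K_\alpha$ and every $x$,*
$$T_\alpha(w)\le \Pr(X>x)\le 1-T_\alpha(-w).$$
*For every $w$, the bounds are attained by $Y_\alpha$ and $-Y_\alpha$ respectively.*

For a Gaussian quadratic form and $x\ge EX$, this says
$$\Pr(\chi_1^2>y_+)\le\Pr(X>x)\le\Pr(\chi_1^2<y_-),$$
where $y_-\le1\le y_+$ solve $y-1-\log y=w^2$. At $x=EX$, it replaces the constant $3/100$ of [7] by the optimal $0.3173\ldots$, and it allows noncentrality. Taking $X=Y_\beta$ with $\beta>\alpha$ recovers the ordering in [6].

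Define
$$\gamma_\alpha=\frac{\sqrt{2\pi}\,\alpha^{\alpha-1/2}e^{-\alpha}}{\Gamma(\alpha)},\qquad c_\alpha=\frac{\alpha\gamma_\alpha}{\alpha+1},\qquad C_\alpha=\gamma_\alpha\Big(1+\frac1{3\alpha}+\frac{2}{\pi^2\alpha^2}\Big).$$

**Theorem 2 (universal relative error).** *For $\alpha\ge1/2$, $X\in\mathcal K_\alpha$ and every $x$, we have $0<\widehat P<1$ and*
$$c_\alpha\le \frac{P}{\widehat P}\le C_\alpha,\qquad c_\alpha\le\frac{1-P}{1-\widehat P}\le C_\alpha .$$

Rounded outward, $[c_\alpha,C_\alpha]$ is $[0.285,2.125]$ for $\alpha=\frac12$ and $[0.461,1.417]$ for $\alpha=1$. Since $e^{-1/(12\alpha)}<\gamma_\alpha<1$, we always have $|P/\widehat P-1|\le 13/(12\alpha)$. For a sum of $n$ arbitrary independent quadratic forms, the relative error is therefore at most $13/(6n)$ over the whole support.

**Corollary.** *Let $\epsilon$ be any normal vector, and let $R=\epsilon'\mathbf A\epsilon/\epsilon'\mathbf B\epsilon$ have an almost surely positive denominator. Whenever $0<\Pr(R>r)<1$, the approximation studied in [4] satisfies*
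$$0.285\le\frac{\Pr(R>r)}{\widehat{\Pr}(R>r)}\le2.125 .$$
*The same bounds hold for the left tail.*

This is Theorem 2 applied to $X=\epsilon'(\mathbf A-r\mathbf B)\epsilon$ at $x=0$.

The next result shows when the error is small, without requiring repeated eigenvalues.

**Theorem 3 (effective degrees of freedom).** *There is an absolute constant $C$ such that, for $X\in\mathcal K_{1/2}$ and every $x$,*
$$\Big|\frac P{\widehat P}-1\Big|\le\frac CN,\qquad N=K''(s)\operatorname{dist}(s,\partial J)^2 .$$

For $X=\sum a_jZ_j^2$, we have $2N=\sum\ell_j^2/\max\ell_j^2$, where $\ell_j=a_j/(1-2a_js)$. The order $1/N$ is optimal; see Section 7.

Theorems 1 and 2 both follow from one comparison.

**Theorem 4.** *Let $\alpha>0$, $X\in\mathcal K_\alpha$ and $\Delta=1/u-1/(\sqrt\alpha\,v)$. Then $\Delta\ge0$ and*
$$c_\alpha\,\phi(w)\Delta\ \le\ P-T_\alpha(w)\ \le\ C_\alpha\,\phi(w)\Delta .$$

To prove it, we write $P-T_\alpha(w)$ as an integral of a nonnegative superharmonic function along a fixed curve. The normal derivative of that function at one boundary point is $\sqrt\alpha\,\Delta$. A Harnack-type estimate compares the two.

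## 2. The path of steepest descent

We first reduce all four theorems to the case where $s\ne0$ and $\mu-2\alpha|\lambda|\,d\lambda$ consists of finitely many atoms.

Approximate this nonnegative measure weakly by finitely supported measures on $\Lambda$, keeping $s$ fixed. The cumulant generating functions converge locally uniformly on $\{\operatorname{Re}z\in J\}$. Hence $x,w,u,N$ converge and the laws converge weakly. The limit law is continuous, so $P$ converges too. Finally, the case $s=0$ follows by continuity.

Let $\mathbb H$ be the open upper half-plane, and put $G(z)=K(z)-zx+w^2/2$. After the reduction,
$$G(z)=\tfrac12\sigma^2z^2+bz+b_0-\alpha\log(1-\lambda_+z)-\alpha\log(1-\lambda_-z)+\sum_j\frac{\delta_j}{1-\lambda_jz}. \tag{3}$$
The sum is finite, all coefficients are real, $\delta_j>0$ and $\lambda_j\in\Lambda\setminus\{0\}$. If $\Lambda=\{0\}$, then $\sigma>0$.

Let $F\subset\mathbb R$ be the finite set of poles and branch points. Then $G$ is analytic in $\mathbb H$ and continuous on $\overline{\mathbb H}\setminus F$. It has three properties.

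**(G1)** $|G(z)|\to\infty$ as $z$ tends to $F\cup\{\infty\}$.

**(G2)** On $\mathbb R\setminus F$, we have $\operatorname{Im}G=\pi\alpha$ to the right of $J$ and $\operatorname{Im}G=-\pi\alpha$ to its left. On $J$, the function $G$ is nonnegative and strictly convex. It vanishes only at $s$ and tends to infinity at both ends.

**(G3)** $G$ has no zero in $\mathbb H$.

The first two follow from (3) and $G(s)=G'(s)=0$. For the third, (1) gives
$$G(z)=\frac{(z-s)^2}{2}\int_\Lambda\frac{\mu(d\lambda)}{(1-\lambda s)^2(1-\lambda z)}. \tag{4}$$
Since $1-\lambda s>0$, each function $(z-s)/(1-\lambda z)$ maps $\mathbb H$ into $\mathbb H$. Hence so does $G(z)/(z-s)$.

Put
$$S=\{|\operatorname{Im}y|<\pi\alpha\}\setminus[0,\infty),\qquad \Omega=\{\operatorname{Im}y<\pi\alpha\}\setminus[0,\infty).$$

**Lemma 1.** *For $y\in S$, the equation $G(z)=y$ has exactly one root in $\mathbb H$, counted with multiplicity. The root tends to $s$ as $y\to0$. If $a_-=-\infty$, the same holds for $y\in\Omega$.*

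*Proof.* By (G1) and (G2), the roots stay in a compact subset of $\mathbb H$ when $y$ stays in a compact subset of $S$. As $S$ is connected, the argument principle shows that their number is constant.

The only zero of $G$ in $\overline{\mathbb H}\setminus F$ is $s$. By (G1), all roots therefore approach $s$ as $y\to0$. Near $s$ we have $G=\omega^2/2$, where $\omega$ is a conformal coordinate that is real and increasing on the real axis. For small $y\notin[0,\infty)$, exactly one of the two nearby roots lies in $\mathbb H$.

If $a_-=-\infty$, the argument applies to $\Omega$ unchanged. ∎

For $\tau>0$, let $z(\tau)\in\mathbb H$ solve $G(z)=-\tau$. This is the path of steepest descent. Inversion along such paths is classical [11, 14], and a curve of the same kind is central in [10]. We need the following form, with arguments taken in $[0,\pi]$.

**Lemma 2.**
$$P=\mathbf 1_{\{s<0\}}(1-e^{-w^2/2})+\frac{e^{-w^2/2}}{\pi}\int_0^\infty e^{-\tau}\arg z(\tau)\,d\tau .$$

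*Proof.* We first show that $z(\tau)\to\infty$ as $\tau\to\infty$. Otherwise it accumulates at some $t\in F$, say with $t\ge a_+$. A pole term at $t$ has nonnegative imaginary part in $\mathbb H$. If $t>a_+$, it follows that $\operatorname{Im}G\ge\pi\alpha-o(1)$ near $t$. If $t=a_+$, then $\operatorname{Re}G\to-\infty$ forces $\operatorname{Re}z>t$, and so $\operatorname{Im}G\ge\pi\alpha/2-o(1)$. Both contradict $\operatorname{Im}G=0$. The case $t\le a_-$ is symmetric.

Fix $c\in(0,a_+)$. Laplace inversion gives
$$P=\frac{e^{-w^2/2}}{\pi}\operatorname{Im}\int_c^{c+i\infty}e^{G(z)}\frac{dz}{z}.$$
At infinity, $G=\frac12\sigma^2z^2+bz-\beta\log|z|+O(1)$, where $\beta\geq0$, and $\beta>0$ if $\sigma=0$. Consider the arc of $|z|=|z(\tau)|$ in $\mathbb H$ that joins $z(\tau)$ to the line $\operatorname{Re}z=c$.

- If $\sigma>0$, then $\arg z(\tau)\to\pi/2$.
- If $\sigma=0$, then eventually $b\operatorname{Re}z(\tau)\le0$, so $b\operatorname{Re}z\le|b|c$ on the arc.

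In either case $\operatorname{Re}G\to-\infty$ uniformly on the arc, and the integral over the arc tends to zero.

We may therefore integrate from $c$ to $s$ along the real axis, passing above $0$ if $s<0$, and then along $z(\tau)$. This gives
$$P=\mathbf 1_{\{s<0\}}+\frac{e^{-w^2/2}}\pi\int_0^\infty e^{-\tau}\,d\arg z(\tau).$$
Integrate by parts, using $\arg z(0+)=\pi\mathbf 1_{\{s<0\}}$. ∎

## 3. A superharmonic comparison with the gamma law

Let
$$g(\zeta)=\alpha\{-\log(1-\zeta)-\zeta\}.$$
This is the function $G$ for $Y_\alpha$ at its mean. On $\mathbb H$ we have
$$\operatorname{Im}g=\alpha\Big\{\arg\frac1{1-\zeta}-\operatorname{Im}\zeta\Big\}<\pi\alpha.$$
This imaginary part vanishes precisely on the curve
$$\mathcal C:\qquad\zeta=\xi+i\theta,\qquad \xi=1-\theta\cot\theta,\qquad 0<\theta<\pi .$$
On that curve,
$$\tau=-g(\zeta)=\alpha\{\xi+\log(\theta/\sin\theta)\} \tag{5}$$
increases from $0$ to $\infty$. We write $\zeta(\tau)$ for this parametrization.

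It follows that $g(\mathbb H)\subset\Omega$. Lemma 1, whose proof did not use $s\neq0$, shows that $g$ maps $\mathbb H$ conformally onto $\Omega$. The points not mapped into $S$ form the set
$$E=\Big\{p\in\mathbb H:\ \operatorname{Im}p\ge\pi+\arg\frac1{1-p}\Big\}.$$

For $\zeta\in\mathbb H$, define
$$\Psi(\zeta)=\min\{\arg z:\ z\in\overline{\mathbb H}\setminus F,\ G(z)=g(\zeta)\},$$
with $\Psi(\zeta)=\pi$ if there is no root. Put
$$D(\zeta)=\Psi(\zeta)-\arg(\zeta+v).$$

For $Y_\alpha$ at the threshold $\alpha(1+v)$, the function $G$ is $g((1+v)z-v)$. Its path of steepest descent is thus $(\zeta(\tau)+v)/(1+v)$. Applying Lemma 2 to $X$ and to $Y_\alpha$ and subtracting, we get
$$P-T_\alpha(w)=\frac{e^{-w^2/2}}\pi\int_0^\infty e^{-\tau}D(\zeta(\tau))\,d\tau. \tag{6}$$

**Lemma 3.** *The function $D$ is bounded, nonnegative and superharmonic in $\mathbb H$, and harmonic off $E$. It tends to zero at every point of $(-\infty,1)$, and*
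$$\lim_{y\downarrow0}D(iy)/y=\sqrt\alpha\,\Delta .$$

*Proof.* Clearly $|D|\le\pi$. Harmonicity off $E$ follows from Lemma 1 and (G2).

*Superharmonicity.* Since $g(\zeta)\in\Omega$, (G2) shows that every root lies in $\mathbb H\cup(-\infty,a_-)$, where $\arg$ is continuous. By (G1), the roots stay in a compact subset of $\overline{\mathbb H}\setminus F$ as $\zeta$ varies locally. Hence the minimum is attained when roots exist, and $\Psi$ is lower semicontinuous.

If $\Psi(\zeta_0)=\pi$, the mean value inequality at $\zeta_0$ holds because $\Psi\le\pi$. Otherwise the minimum is attained at a root $z_0\in\mathbb H$, of multiplicity $k$ say. For $\zeta$ near $\zeta_0$ there are $k$ roots near $z_0$, and the sum of their logarithms is analytic in $\zeta$ by the residue theorem. The average of their arguments is therefore a local harmonic majorant of $\Psi$ that equals $\Psi$ at $\zeta_0$. This gives the mean value inequality. So $\Psi$ and $D$ are superharmonic.

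*Boundary values.* The signed roots $\operatorname{sgn}(z-s)\sqrt{2G(z)}$ on $J$ and $\operatorname{sgn}(\zeta)\sqrt{2g(\zeta)}$ on $(-\infty,1)$ are increasing analytic diffeomorphisms onto $\mathbb R$. Matching them gives an analytic map $h:(-\infty,1)\to J$ with $h'>0$ and
$$G\circ h=g,\qquad h(0)=s,\qquad h'(0)=\sqrt{\alpha/K''(s)},\qquad h(-v)=0 .$$

Near any real $p<1$, the continuation of $h$ sends points of $\mathbb H$ into $\mathbb H$, and $g$ sends them into $S$. By Lemma 1, at these points
$$D(\zeta)=\operatorname{Im}\log\frac{h(\zeta)}{\zeta+v}.$$
The quotient is analytic and positive on $(-\infty,1)$, including at $-v$. So $D$ tends to zero there. Its normal derivative at $0$ is $h'(0)/s-1/v=\sqrt\alpha\,\Delta$.

At a real $p>1$ we have $\arg(\zeta+v)\to0$, so $\liminf D\ge0$. The minimum principle for bounded superharmonic functions permits the two exceptional boundary points $1$ and $\infty$ [13, Ch. 3]. Hence $D\ge0$. ∎

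**Proof of Theorem 1.** The lower bound follows from (6) and $D\ge0$. For the upper bound, apply it to $-X$ at $-x$, which replaces $w$ by $-w$. Equality for $\pm Y_\alpha$ holds by definition. ∎

## 4. Proof of Theorem 4

By the Riesz decomposition [13, Ch. 4], $D$ is the sum of a Green potential and a bounded nonnegative harmonic function. The measure of the potential is carried by $E$. The harmonic part is at most $D$, so it is the Poisson integral of a nonnegative function vanishing on $(-\infty,1)$.

Let $L(a,b)=(a-b)/(\log a-\log b)$ be the logarithmic mean, with $L(a,a)=a$. Put
$$k(\zeta,p)=\frac{\operatorname{Im}\zeta}{L(|1-\zeta/p|^2,\ |1-\zeta/\bar p|^2)}.$$
For $p\in\mathbb H$, this is the Green function $\log|(\zeta-\bar p)/(\zeta-p)|$ multiplied by $|p|^2/(2\operatorname{Im}p)$. For real $p$, it is a multiple of the Poisson kernel. Thus there is a nonnegative measure $\nu$ with
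$$D(\zeta)=\int_{E\cup[1,\infty)}k(\zeta,p)\,\nu(dp).$$

Since $|p|\ge1$ on this set, $k(iy,p)/y\to1$ uniformly in $p$ as $y\downarrow0$. By Lemma 3, the total mass of $\nu$ is $\sqrt\alpha\,\Delta$. In particular, $\Delta\ge0$.

**Lemma 4.** *For $\zeta=\xi+i\theta\in\mathcal C$,*
$$\text{(a) }\ \frac13\le\frac{\xi}{\theta^2}\le\frac13+\frac\xi{\pi^2},\qquad\text{(b) }\ |\zeta|^2\ge3\xi,\qquad\text{(c) }\ \theta|\zeta|\le\pi\xi .$$

*Proof.* We use the expansion $\xi/\theta^2=\sum_{n\ge1}2/(n^2\pi^2-\theta^2)$. This function increases from $1/3$. Also,
$$\frac\xi{\theta^2}-\frac\xi{\pi^2}=\frac2{\pi^2}\sum_{n\ge1}\frac{\pi^2-\theta^2}{n^2\pi^2-\theta^2}\le\frac2{\pi^2}\sum_{n\geq1}\frac1{n^2}=\frac13 .$$
This proves (a).

Differentiation gives $|\zeta|^2=\xi+\theta\xi'$. Since $\xi/\theta^2$ increases, $\theta\xi'\ge2\xi$. This proves (b).

Finally, $\xi/\theta^2\ge 2/(\pi^2-\theta^2)+(1/3-2/\pi^2)$. By the arithmetic–geometric mean inequality,
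$$(\xi/\theta^2)^2(\pi^2-\theta^2)\ge8(1/3-2/\pi^2)>1 .$$
This rearranges to (c). ∎

**Lemma 5.** *For $\zeta=\xi+i\theta\in\mathcal C$ and $p\in E\cup[1,\infty)$,*
$$\frac{\theta}{|1-\zeta|^2}\le k(\zeta,p)\le\frac{|\zeta|^2}{\theta}.$$

*Proof.* We use $\sqrt{ab}\le L(a,b)\le(a+b)/2$.

*Lower bound.* Put $q=1/p$. The arithmetic mean of the two arguments of $L$ is $1-2\xi\operatorname{Re}q+|q|^2|\zeta|^2$. It is at most $|1-\zeta|^2$ provided that
$$2\xi(1-\operatorname{Re}q)\le|\zeta|^2(1-|q|^2).$$
By Lemma 4(b), it suffices that $2(1-\operatorname{Re}q)\le3(1-|q|^2)$. This holds for $q\in[0,1]$. It also holds for $|q|\le1/3$, which covers $p\in E$.

*Upper bound.* It suffices to show
$$|\zeta-p|\,|\zeta-\bar p|\ge |p|^2\theta^2/|\zeta|^2 .$$
For real $p$, this holds because $|p|\theta/|\zeta|$ is the distance from $p$ to the line $\mathbb R\zeta$.

Now let $p=p_1+ip_2\in E$, and put $p_0=|\zeta|^2/\xi\ge3$. Bounding the modulus of $(\zeta-p)(\zeta-\bar p)$ below by its real part gives
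$$\begin{aligned}|\zeta-p|\,|\zeta-\bar p|-\frac{|p|^2\theta^2}{|\zeta|^2}&\ge(p_1-\xi)^2+p_2^2-\theta^2-\frac{|p|^2\theta^2}{|\zeta|^2}\\&=\frac{\xi^2}{|\zeta|^2}|p-p_0|^2-2\theta^2 .\end{aligned}$$
By Lemma 4(c), it remains to check that $|p-p_0|^2\ge2\pi^2$. We use the definition of $E$ in three cases.

- If $p_1\ge1$, then $p_2\ge3\pi/2>\sqrt2\,\pi$.
- If $-\frac12\le p_1<1$, then $p_2\ge\pi+\arctan(2\pi/3)>4$. So $|p-p_0|^2>4+16>2\pi^2$.
- If $p_1<-\frac12$, then $|p-p_0|^2>(7/2)^2+\pi^2>2\pi^2$. ∎

Integrating Lemma 5 against $\nu$ gives, on $\mathcal C$,
$$\sqrt\alpha\,\Delta\ \operatorname{Im}\frac1{1-\zeta}\ \le\ D(\zeta)\ \le\ \sqrt\alpha\,\Delta\,\frac{|\zeta|^2}{\theta}. \tag{7}$$
Lemma 4(a) and the identity $\xi^2\theta=(\operatorname{Im}\zeta^3+\theta^3)/3$ give
$$\frac{|\zeta|^2}\theta\le\theta+\frac{\xi\theta}3+\frac{\xi^2\theta}{\pi^2}\le\operatorname{Im}\Big[\zeta+\Big(\frac13+\frac1{\pi^2}\Big)\frac{\zeta^2}2+\frac{\zeta^3}{3\pi^2}\Big]. \tag{8}$$

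It remains to evaluate
$$I[f]=\frac1\pi\int_0^\infty e^{-\tau}\operatorname{Im}f(\zeta(\tau))\,d\tau$$
for these functions. Integration by parts gives $I[f]=(2\pi i)^{-1}\int e^{g}f'\,d\zeta$. The contour consists of $\mathcal C$ and its reflection, and runs from $\infty-i\pi$ to $\infty+i\pi$.

If $f'=(1-\zeta)^{-j}$ for an integer $j$, the substitution $t=\alpha(1-\zeta)$ and Hankel's formula give
$$I[f]=\frac{\alpha^{\alpha+j-1}e^{-\alpha}}{\Gamma(\alpha+j)}.$$
With $I_0=\gamma_\alpha/\sqrt{2\pi\alpha}$, linear combinations yield
$$I\Big[\frac1{1-\zeta}\Big]=\frac{\alpha I_0}{\alpha+1},\quad I[\zeta]=I_0,\quad I\Big[\frac{\zeta^2}2\Big]=\frac{I_0}\alpha,\quad I\Big[\frac{\zeta^3}3\Big]=\frac{(2-\alpha)I_0}{\alpha^2}.$$
The polynomial in (8) therefore has integral $I_0\{1+1/(3\alpha)+2/(\pi^2\alpha^2)\}$. Substitute (7) and (8) into (6), and note that $e^{-w^2/2}\sqrt\alpha\,I_0=\gamma_\alpha\phi(w)$. Theorem 4 follows. ∎

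## 5. Proof of Theorem 2

Put $u_0=\sqrt\alpha\,v$, and let
$$\widehat T(w)=1-\Phi(w)+\phi(w)(1/u_0-1/w)$$
be the Lugannani–Rice approximation to $T_\alpha(w)$. Then
$$\widehat P=\widehat T(w)+\phi(w)\Delta. \tag{9}$$
In view of Theorem 4, only the gamma law remains to be treated.

Using $dv/dw=(1+v)w/(\alpha v)$, direct differentiation gives
$$-T_\alpha'(w)=\gamma_\alpha\phi(w)\frac w{u_0},\qquad-\widehat T'(w)=\phi(w)\frac w{u_0}\Big(1-\frac{\kappa(v)}\alpha\Big), \tag{10}$$
where
$$\kappa(v)=\frac{M(v)^{-3/2}-1-v}{v^2},\qquad M(v)=\frac{2\{v-\log(1+v)\}}{v^2}=\int_0^1\frac{2\lambda\,d\lambda}{1+\lambda v}.$$

We claim that $0\le\kappa\le1/4$. With $y=(1+v)^{1/3}$,
$$\frac d{dv}\Big[v^2(1+v)^{-2/3}-2\{v-\log(1+v)\}\Big]=\frac{2v(y-1)^2(2y+1)}{3y^5}.$$
This has the sign of $v$, and the bracket vanishes at $v=0$. Hence $M\le(1+v)^{-2/3}$, so $\kappa\ge0$.

Jensen's inequality gives $M\ge(1+2v/3)^{-1}$. Therefore
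$$\kappa(v)\le\frac{(1+2v/3)^{3/2}-1-v}{v^2}=\frac13\int_0^1\frac{(1-t)\,dt}{\sqrt{1+2tv/3}}.$$
The right side decreases in $v$ and equals $3^{-3/2}<1/4$ at $v=-1$. This proves the claim.

Both $T_\alpha$ and $\widehat T$ vanish at $+\infty$. For $\alpha\ge1/2$, integrating (10) now gives $\widehat T>0$ and
$$c_\alpha\le\gamma_\alpha\le\frac{T_\alpha}{\widehat T}\le\frac{\gamma_\alpha}{1-1/(4\alpha)}\le\gamma_\alpha\Big(1+\frac1{4\alpha}+\frac1{8\alpha^2}\Big)\le C_\alpha .$$
Together with Theorem 4 and (9), this gives $c_\alpha\widehat P\le P\le C_\alpha\widehat P$.

Replacing $(X,x)$ by $(-X,-x)$ replaces $P$ and $\widehat P$ by $1-P$ and $1-\widehat P$. This gives the bounds for the other tail. Since $0<P<1$, it also follows that $0<\widehat P<1$. ∎

## 6. Proof of Theorem 3

Take $\alpha=1/2$. The symbol $\lesssim$ denotes an inequality up to an absolute constant.

If $J=\mathbb R$, then $X$ is normal and $P=\widehat P$. Otherwise we may assume $s>0$. Indeed, reflection preserves $|P-\widehat P|$, and for $s<0$ Theorems 1 and 2 bound $\widehat P$ below by an absolute constant.

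Rescale $X$ so that $K''(s)=1$. Then $s=u$, and $d=\operatorname{dist}(s,\partial J)$ equals $\sqrt N$. By (1) and (2), $K''(s)\ge\alpha/(a_\pm-s)^2$, so $d\ge2^{-1/2}$. Put $\rho=2d/5$ and $\psi(t)=\arg z(t^2/2)$.

Apply Lemma 2 to $X$, and to a standard normal variable at the threshold $w$. This gives
$$P-\widehat P=\frac{e^{-w^2/2}}\pi\int_0^\infty te^{-t^2/2}\,\mathcal E(t)\,dt,$$
where
$$\mathcal E(t)=\psi(t)-\arctan\frac tw-t\Big(\frac1u-\frac1w\Big).$$
By Theorem 2, it suffices to prove
$$P\gtrsim\frac{\phi(w)}{1+u},\qquad|\mathcal E(t)|\lesssim\frac{t^3+t^7}{\rho^2(1+u)}. \tag{11}$$

**Two global bounds.** For $1\le\tau\le2$ we have $\arg(\zeta(\tau)+v)\gtrsim1/(1+v)$. By Lemma 2, $T_\alpha(w)\gtrsim\phi(w)/(1+u_0)$. Since $\Delta\ge0$, we have $u\le u_0$ and
$$\Delta\ge\frac1{1+u}-\frac1{1+u_0}.$$
Theorem 4 now gives the first part of (11).

Next, $\arg(\zeta+v)\le\theta/v\le|\zeta|^2/(\theta v)$ on $\mathcal C$. By (5) and Lemma 4(a), $\theta^2/3\le\xi\le t^2$ when $\tau=t^2/2$. So (7) and (8) give
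$$0\le\psi(t)\le\frac{\sqrt\alpha}{u}\frac{|\zeta|^2}\theta\lesssim\frac{t+t^5}u. \tag{12}$$

**A local inverse.** By (4), $G(s+\eta)=\eta^2V(\eta)/2$, where
$$V(\eta)=\int\frac{\mu_s(d\lambda)}{1-\lambda\eta}$$
and $\mu_s$ is a probability measure on $[-1/d,1/d]$. For $|\eta|\le d/2$ we have $\operatorname{Re}V\ge2/3$ and $|V|\le2$.

The function $\omega(\eta)=\eta\sqrt{V(\eta)}$ has one simple zero in this disc, and its modulus exceeds $\rho$ on the boundary. By Rouché's theorem it has an analytic inverse $\eta(\omega)$ on $|\omega|<\rho$, with $|\eta|<d/2$ and $\eta'(0)=1$. The inverse is injective and real on the real axis, so it sends the upper half-disc into $\mathbb H$. By Lemma 1,
$$\psi(t)=\arg\{u+\eta(it)\},\qquad 0<t<\rho .$$

We will use the following fact. If $H(\omega)=\sum b_k\omega^k$ is analytic on $|\omega|<\rho$ with real coefficients, then
$$b_kr^k=\frac2\pi\int_0^\pi\operatorname{Im}H(re^{i\vartheta})\sin k\vartheta\,d\vartheta\qquad(k\ge1,\ r<\rho). \tag{13}$$
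Also, $\operatorname{Im}H(it)$ contains only odd powers of $t$.

**Case $w<\rho$.** Here $s+\eta(-w)$ is the point of $J$ to the left of $s$ where $G=w^2/2$, namely $0$. So $\eta(-w)=-u$, and $1+u\lesssim\rho$.

The function
$$H(\omega)=\log\frac{u+\eta(\omega)}{w+\omega}$$
is analytic on the disc. It satisfies $|\operatorname{Im}H|\le\pi$ and $H'(0)=1/u-1/w$. By (13), $|b_k|\le2\pi\rho^{-k}$. Hence $|\mathcal E(t)|\lesssim t^3/\rho^3$ for $t\le\rho/2$. For larger $t$, the same bound follows from $|\mathcal E(t)|\le\pi+|b_1|t$. This proves (11).

**Case $w\ge\rho$.** Now $u+\eta(\omega)$ has no zero in the disc, since a zero would occur at $\omega=-w$. The function $H=\log(u+\eta)$ has positive imaginary part in the upper half-disc, and $b_1=1/u$.

We apply the classical argument for typically real functions: (13) and $|\sin k\vartheta|\le k\sin\vartheta$ give $|b_k|\le k\rho^{1-k}/u$. Using this for $t\le\rho/2$ and (12) for $t>\rho/2$, we obtain
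$$|\psi(t)-t/u|\lesssim\frac{t^3+t^7}{u\rho^2}.$$

Moreover, $w^2=u^2V(-u)\ge u^2/(1+u/d)$. So $u\le w+w^2/d\lesssim w^2/\rho$, and
$$\Big|\arctan\frac tw-\frac tw\Big|\le\frac{t^3}{3w^3}\lesssim\frac{t^3}{u\rho^2}.$$
Finally, either $u>d/2$, or $w^2\le2u^2$. In both cases $u\gtrsim\rho\gtrsim1$. This proves (11), and with it the theorem. ∎

## 7. Sharpness and limitations

Theorem 1 is exact for every $\alpha$ and $w$.

The orders $1/\alpha$ and $1/N$ in Theorems 2 and 3 cannot be improved. For $Y_\alpha$ we have $N=\alpha$ at every threshold. Since $\kappa(v)\to0$ as $v\to\infty$, (10) shows that in the right tail
$$P/\widehat P\to\gamma_\alpha=1-\frac1{12\alpha}+O(\alpha^{-2}).$$

I do not claim that the constants $0.285$ and $2.125$ are optimal. The Cauchy example in [4] has limiting ratio $\sqrt{2/\pi}$, so no universal lower constant can exceed $0.798$.

Theorem 2 has no two-sided analogue for densities, even for a single ratio. Let
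$$R=\frac{Z_1^2-Z_2^2}{Z_1^2+Z_2^2+Z_3^2}.$$
Then $R$ has the law of $(1-U^2)\cos\Theta$, with $U$ uniform on $[-1,1]$ and $\Theta$ an independent uniform angle. By Fatou's lemma, its density satisfies
$$\liminf_{r\to0}f_R(r)\ge\frac1\pi E\frac1{1-U^2}=\infty.$$
The saddlepoint density of [4] is finite and continuous at $0$. Thus, for densities, finite limiting errors at the edges of the support do not imply bounded relative error in the interior.
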